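# The complexity of topological overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap number of a $d$-dimensional simplicial complex is the least $\kappa$ such that some continuous map to $\mathbb R^d$ covers no point by more than $\kappa$ top-dimensional simplices. It generalizes the cutwidth of a graph. The complexes whose overlap number is linear in their size $N$ are Gromov's topological expanders.

We prove that recognizing topological expanders is PSPACE-hard in every dimension $d\ge3$. More precisely, there is a constant $c>0$ such that, for every $\varepsilon>0$, it is PSPACE-hard to distinguish overlap number at least $cN$ from overlap number at most $\varepsilon N$, even for complexes of bounded degree. Hence no criterion in the polynomial hierarchy characterizes topological expansion, unless that hierarchy equals PSPACE. Unconditionally, we construct bounded-degree complexes that have maps of overlap $\varepsilon N$, although every piecewise linear map of overlap below $cN$ needs exponentially many pieces. In every dimension $d\ge2$, we show that it is NP-hard to approximate the overlap number within some fixed power of $N$.

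## 1 Introduction

Draw a graph on the real line. Each point of the line then determines a cut, made of the edges that pass over it. The *cutwidth* problem asks for a drawing in which all these cuts are small. Cutwidth can be approximated in polynomial time within a polylogarithmic factor [19]. For graphs of bounded degree, it is linear exactly when the graph contains an expander of linear size, and recursive spectral partitioning distinguishes linear from sublinear cutwidth.

The definition extends to higher dimensions. Let $\mathsf K$ be a $d$-dimensional complex with $N$ simplices of dimension $d$. For a continuous map $F\colon\mathsf K\to\mathbb R^d$, put
$$\operatorname{ov}(F)=\max_{p\in\mathbb R^d}\#\{\sigma\in \mathsf K:\ \dim\sigma=d,\ p\in F(\sigma)\},\qquad \operatorname{ov}(\mathsf K)=\min_F\operatorname{ov}(F).$$
We call $\operatorname{ov}(\mathsf K)$ the *overlap number*. For $d=1$ it differs from the cutwidth by at most the maximum degree. Complexes with $\operatorname{ov}(\mathsf K)\ge cN$, for a fixed $c>0$, are *topological expanders*. Gromov [10] proved that complete complexes have this property and asked for examples of bounded degree. That question started much of the theory of high-dimensional expansion.

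The simplices covering a point still form a cut. If a bounding $(d-1)$-cycle winds an odd number of times around $p$, then removing the simplices that cover $p$ makes the cycle non-bounding. These simplices are therefore a solution of Boundary Nontrivialization, the high-dimensional $s$-$t$ cut problem of Bauer, Rathod and Zehavi [3]. A map to $\mathbb R^d$ is a $d$-parameter family of such cuts.

We ask whether an efficient algorithm can tell a topological expander from a complex with small overlap. We show that this is hard in dimension two, and PSPACE-hard from dimension three on. The extra difficulty comes from continuity. As $p$ moves, its cut must change gradually, and we can force this evolution to carry out an exponentially long computation.

### 1.1 Related work

Bauer, Rathod and Zehavi [3] prove W[1]-hardness for finding a single high-dimensional cut. They close by asking how such cut problems bear on high-dimensional expansion. Maxwell and Nayyeri [22] study cuts and flows with real coefficients. Kumanduri [18] asks explicitly whether the constant of topological expansion can be estimated algorithmically. We know of no earlier hardness of approximation for the overlap number in dimension at least two. The related exact problem of embedding a complex in $\mathbb R^d$ is hard, and in some dimensions undecidable [21].

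Gromov's lower bound extends to cosystolic expanders, as shown in detail by Dotterrer, Kaufman and Wagner [6]. Examples of bounded degree are due to Kaufman, Kazhdan and Lubotzky [16] for $d=2$, and to Evra and Kaufman [7] in general. We use both the argument and the examples. The Laplacian does not satisfy a Cheeger inequality for $\mathbb Z_2$ expansion [11, 24], but this does not exclude other algorithms. Overlap for affine maps is studied in [8], and [2] shows that affine and continuous maps behave differently in Pach's selection theorem.

We also borrow from complexity theory. Hirahara and Ohsaka [14], and independently Karthik and Manurangsi [15], proved PSPACE-hardness of approximation for reconfiguration of constraint satisfaction problems. From them we take the idea of keeping several encoded copies of a configuration, tied by proofs of proximity and updated one at a time. Our constraints must be linear, so a sum of cheap states is again cheap. We handle such sums by a low-rank argument in the spirit of flat extensions of moment matrices [5]; see [17, 12] for related uses of low-rank solutions in hardness proofs. Replacing a variable by an expander is due to Papadimitriou and Yannakakis [23].

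## 2 Summary of results

**PSPACE-hardness.** Our main result is Theorem 19. For every $d\ge3$ there are constants $c>0$ and $D$ such that, for every $\varepsilon>0$, it is PSPACE-hard to distinguish $\operatorname{ov}(\mathsf K)\ge cN$ from $\operatorname{ov}(\mathsf K)\le\varepsilon N$ among pure $d$-complexes of degree at most $D$. The constants $c$ and $D$ do not depend on $\varepsilon$.

Thus neither expansion nor its failure has short certificates, unless NP = PSPACE. Moreover, unless the polynomial hierarchy equals PSPACE, a topological expander need not contain a large cosystolic expander, and no other condition of that logical form can give a converse to Gromov's theorem (Corollary 20).

**Exponentially complicated maps.** The same construction gives an unconditional result, Theorem 21. For $d\ge3$ there are bounded-degree complexes with $\operatorname{ov}(\mathsf K)\le\varepsilon N$ on which every map with at most $2^{N^\alpha}$ linear pieces has overlap at least $cN$. Here $\alpha>0$ depends only on $d$ and $\varepsilon$.

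**NP-hardness with a polynomial gap.** For every $d\ge2$, it is NP-hard to distinguish $\operatorname{ov}(\mathsf K)\ge cN$ from $\operatorname{ov}(\mathsf K)\le N^{1-\alpha}$, for some $\alpha>0$ and again in bounded degree (Theorem 14). The polynomial gap uses a recent preprint of Hair and Sahai [13]. Nothing else in the paper depends on it.

**Method.** Section 5 turns a sparse linear system over $\mathbb Z_2$ into a complex whose $(d-1)$-spheres represent the variables. A map to $\mathbb R^d$ gives an assignment at each point $p$, namely the parities of the winding numbers around $p$. Every violated equation forces a simplex to cover $p$. For $d\ge3$ there is a converse: every suitable family of assignments comes from a map. Sections 6 and 7 then design the linear systems.

## 3 Preliminaries

### 3.1 Complexes and winding numbers

The dimension $d\ge2$ is fixed. We write $\mathsf K^{(j)}$ for the set of $j$-simplices of $\mathsf K$, and $f\prec\sigma$ when $f$ is a facet of $\sigma$. The *degree* of $\mathsf K$ is the largest number of simplices containing a vertex.

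Chains and cochains have coefficients in $\mathbb Z_2$. For a vector $a$, let $|a|$ be the number of its nonzero entries and $\|a\|$ their fraction. Two vectors are *$\eta$-close* if $\|a+a'\|\le\eta$.

A map from an oriented $(d-1)$-sphere to $\mathbb R^d\setminus\{p\}$ has an integer *winding number* around $p$. It is locally constant in $p$ and vanishes on the unbounded component of the complement of the image. If a sum of spheres bounds a $\mathbb Z_2$-chain whose image misses $p$, then the sum of their winding numbers is even.

By compactness, a sufficiently small uniform perturbation of $F$ does not increase $\operatorname{ov}(F)$. So the overlap number is attained by a piecewise linear map.

### 3.2 Cosystolic expanders

The following theorem is obtained by applying [7] to the $d$-skeleta of the explicit Ramanujan complexes of [20]. Since the degree is bounded, the weighted norms of [7] agree with normalized counting norms up to constants.

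**Theorem 1** (Evra and Kaufman). *There is a constant $C=C(d)$ with the following property. Given $n_0$, one can construct in time polynomial in $n_0$ a connected pure $d$-complex $\mathsf Y$ of degree at most $C$, with $n\ge n_0$ simplices of dimension $d$, such that for $0\le j<d$:*

1. *every $(j+1)$-coboundary $b$ equals $\delta a$ for some $a$ with $|a|\le C|b|$;*
2. *every $j$-cocycle $a$ with $|a|<n/C$ is a coboundary, and is zero if $j=0$.*

We need the combinatorial core of Gromov's argument [10, 6].

**Lemma 2.** *Let $\mathsf T$ be a triangulation of $S^d$. Let $\varphi\colon C_j(\mathsf T)\to C^{d-j}(\mathsf Y)$, for $0\le j\le d$, be linear maps with $\delta\varphi=\varphi\partial$. Suppose that $\varphi(p)$ is a coboundary for every vertex $p$, and that $\varphi$ is nonzero on the sum of all $d$-simplices. Then $|\varphi(\tau)|=\Omega(n)$ for some simplex $\tau$.*

*Proof.* Let $\kappa=\max_\tau|\varphi(\tau)|$, and suppose that $\kappa/n$ is below a sufficiently small constant. By induction on $j<d$, we choose for each $j$-simplex $\tau$ a cochain $h(\tau)$ with
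$$\delta h(\tau)=\varphi(\tau)+h(\partial\tau),\qquad |h(\tau)|=O(\kappa).$$
For $j=0$ this is property 1. For $j>0$, the induction hypothesis shows that $\varphi(\tau)+h(\partial\tau)$ is a cocycle of size $O(\kappa)$. It is a coboundary by property 2, and property 1 supplies $h(\tau)$.

For $j=d$ the same expression is a small $0$-cocycle, so $\varphi(\tau)=h(\partial\tau)$. Summing over all $d$-simplices gives zero, a contradiction. ∎

### 3.3 Linear systems and codes

A *system* is a nonempty list of homogeneous linear equations over $\mathbb Z_2$. It has *arity* $q$ if each equation has between $1$ and $q$ occurrences of variables. A *state* is an assignment to the variables.

Let $\operatorname{cost}(x)$ be the fraction of equations that the state $x$ violates. The cost is subadditive. Let $\operatorname{dist}(x,x')$ be the fraction of equations containing a variable on which $x$ and $x'$ differ. Repeating the whole list changes neither quantity. To *join* several lists, we repeat them to a common length and concatenate them.

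We use three standard objects, all constructible in polynomial time:

- injective linear encodings $\operatorname{Enc}$, for every message length, whose nonzero codewords have relative weight at least an absolute constant $\beta>0$;
- *expanders* on any number of vertices, meaning multigraphs of bounded degree, with loops allowed and no isolated vertex, in which at least $|A|$ edges leave each set $A$ of at most half the vertices;
- sample spaces of polynomial size for $t$-wise independent uniform variables, where $t$ is fixed and the size of the range is a power of two.

We also use probabilistically checkable proofs of proximity for linear constraints.

**Theorem 3** (Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan [4]). *For every $\eta>0$ there are constants $q$ and $\rho>0$ and a polynomial-time algorithm that does the following. Given a basis of a subspace $\mathcal C\subseteq\mathbb Z_2^m$, it outputs a system of arity $q$ in variables $z\in\mathbb Z_2^m$ and auxiliary variables $y$ such that:*

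1. *for every $z\in\mathcal C$ there is a $y$ with $\operatorname{cost}(z,y)=0$;*
2. *if $\operatorname{cost}(z,y)<\rho$, then $z$ is $\eta$-close to an element of $\mathcal C$.*

In [4] this is phrased in terms of a verifier with logarithmic randomness and constantly many queries. For linear constraints, its honest proof is a linear function of $z$. Replacing each local test by the linear equations that all honest local views satisfy gives the form above.

Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $d$ and on the arity. In Sections 6 and 7, the arity of the final system depends only on $d$.

## 4 Problem definitions

**Problem 1** (Gap Overlap, with constants $d,D,c,\varepsilon$).

*Instance:* A pure $d$-complex $\mathsf K$ of degree at most $D$, with $N$ simplices of dimension $d$.

*Question:* Is $\operatorname{ov}(\mathsf K)\le\varepsilon N$, or is $\operatorname{ov}(\mathsf K)\ge cN$? One of the two is promised.

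We reduce from two problems.

**Problem 2** (Succinct Connectivity).

*Instance:* Distinct vertices $s,t\in\{0,1\}^r$ and a Boolean circuit with $2r$ inputs. The circuit defines an undirected graph $G$ on $\{0,1\}^r$, in which $uv$ is an edge if $(u,v)$ or $(v,u)$ is accepted.

*Question:* Does $G$ contain a path from $s$ to $t$?

**Lemma 4** (folklore). *Succinct Connectivity is PSPACE-hard.*

*Proof.* Take a deterministic polynomial-space machine with initial configuration $s$ and a unique accepting configuration $t$, at which it halts. Join each configuration to its successor. The component of $t$ consists exactly of the configurations that lead to $t$. ∎

**Problem 3** (Nearest Codeword, with gap $\gamma$).

*Instance:* An affine subspace $\mathcal A\subseteq\mathbb Z_2^m$ and an integer $1\le R\le m$.

*Question:* Does some $u\in\mathcal A$ have $|u|\le R$, or does every $u\in\mathcal A$ have $|u|\ge\gamma R$? One of the two is promised.

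**Theorem 5.** *Nearest Codeword is NP-hard for every constant gap* [1]*, and for the gap $\gamma=m^{1/4}$* [13].

For the second statement, [13, Theorem 1.6] gives NP-hardness of the minimum distance of a binary code $\mathcal C$ of length $l$, with gap $\sqrt l$. That distance is the least weight in the affine space $\{(u^1,\dots,u^l)\in\mathcal C^l:\sum_i u^i_i=1\}$, which has length $m=l^2$. The first polynomial gap for Nearest Codeword is due to OpenAI; see [9].

## 5 From linear systems to complexes

### 5.1 Sweeps and lifts

Let $M>d$ be a power of two, and let $\Delta$ be the full simplex on $[M]=\{1,\dots,M\}$. A *system over $\Delta$* is a system whose variables include one variable $x_\sigma$ for each $\sigma\in\Delta^{(d)}$. A state $x$ thus contains a $d$-cochain $x_\Delta$ of $\Delta$.

For the analysis only, place the vertices of $\Delta$ at points of $(0,1)^d$ with algebraically independent coordinates. Write $[f]$ for the convex hull of a face $f$. The last coordinate is the *height*, and its axis is *vertical*. The *plane* of a $(d-1)$-face is its affine hull. The *plane* of a $(d-2)$-face is the vertical hyperplane containing it.

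**Lemma 6.** *For each $p\in\mathbb R^d$, only an $O(1/M)$ fraction of the $(d-1)$-faces of $\Delta$, and of its $d$-faces, contain a face whose plane passes through $p$.*

*Proof.* By algebraic independence, the planes of $d+1$ pairwise disjoint faces of the same dimension have no common point. In each of the dimensions $d-1$ and $d-2$, take a maximal disjoint family of faces whose planes contain $p$. The $O(1)$ vertices of these families meet every such face. Each vertex lies in an $O(1/M)$ fraction of the faces of dimension $d-1$ or $d$. ∎

A *wall set* is a finite union of hyperplanes whose normals span $\mathbb R^d$. Its *regions* are the components of its complement.

**Definition 7** (Sweep). A *sweep* of a system over $\Delta$ gives each variable $v$ a wall set $W_v$ and a value in $\mathbb Z_2$ on each region of $W_v$. The value must be zero on unbounded regions. For $v=x_\sigma$, the wall set must consist of the planes of the facets of $\sigma$, and the value must be $1$ inside $[\sigma]$.

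An equation is *charged* at $p$ if $p$ lies in the wall set of one of its variables, or if the values at $p$ violate it. The *width* of the sweep is the largest fraction of equations charged at one point. The sweep is *simple* if, for each equation, the union of the wall sets of its variables has at most one bounded region.

**Definition 8** (Lift). Let $L\ge1$. An *$L$-lift* of a set $\mathcal X$ of states is a function $a\colon\mathcal X\to C^{d-1}(\Delta)$ such that, for all $x,x'\in\mathcal X$,
$$\|\delta a(x)+x_\Delta\|\le L\operatorname{cost}(x),$$
$$\|a(x)+a(x')\|\le L\bigl(\operatorname{cost}(x)+\operatorname{cost}(x')+\operatorname{dist}(x,x')\bigr).$$

A lift need not be linear or efficiently computable. Sweeps will give upper bounds on the overlap number, and lifts will give lower bounds.

### 5.2 Description of the complex

We first spread an expander $\mathsf Y$ from Theorem 1 evenly over $\Delta$.

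**Lemma 9.** *If $n$ is at least a sufficiently large constant times $M^{2d+2}$, then one can find in polynomial time a simplicial map $\pi\colon\mathsf Y\to\Delta$ such that:*

1. *for $j\in\{d-1,d\}$, each $j$-face of $\Delta$ is the image of $O(n/|\Delta^{(j)}|)$ of the $j$-simplices of $\mathsf Y$;*
2. *$\pi$ is injective on all but $O(n/M)$ of the $d$-simplices.*

*In particular, $|\pi^*b|=O(n\|b\|)$ for every cochain $b$ of $\Delta$ of dimension $d-1$ or $d$.*

*Proof.* Map the vertices to $[M]$ uniformly and $(2d+2)$-wise independently. Each count in item 1 has mean $O(n/|\Delta^{(j)}|)$. Its variance obeys the same bound, because disjoint simplices behave independently and the degree is bounded. By Chebyshev's inequality and a union bound, item 1 fails with probability $O(M^{2d+2}/n)$. By Markov's inequality, item 2 fails with probability at most $1/2$. Search the sample space for a good map. ∎

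Given a system over $\Delta$ of arity $q$, we build a complex $\mathsf K$ in three steps.

**The frame.** Choose $\mathsf Y$ with $n$ at least the number of equations and large enough for Lemma 9, and choose $\pi$. Delete the interior of every $d$-simplex on which $\pi$ is injective. The boundary of a deleted simplex is a *frame sphere*.

**Clouds and constraints.** Repeat the list of equations until its length is between $n$ and $2n$. For each occurrence of a variable, add a new disjoint copy of the boundary of a $d$-simplex, called an *occurrence sphere*. The *cloud* of a variable consists of its occurrence spheres. The cloud of $x_\sigma$ also contains the frame spheres that $\pi$ maps onto $\partial\sigma$. Put an expander on each nonempty cloud.

There are two kinds of *constraints*. Each equation is a constraint on its occurrence spheres. Each expander edge is a constraint on its two ends. A constraint is violated by an assignment of bits to spheres if the bits of its spheres have odd sum.

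**Pieces.** For a constraint on $j$ spheres, take a fixed oriented triangulated $d$-sphere that has $j+2$ top simplices at pairwise distance at least three in its graph. Remove the interiors of these simplices. Glue $j$ of the resulting boundary components to the spheres of the constraint. Glue the other two to one new *slack sphere*, so that they induce the same orientation on it. The result is the *piece* of the constraint.

The distance condition ensures that no simplices outside the boundary of a piece are identified. So $\mathsf K$ is a simplicial complex. It is pure, has degree $O(1)$, and has $N=\Theta(n)$ simplices of dimension $d$. It is constructed in time polynomial in $M$ and the size of the system.

Over $\mathbb Z_2$, the boundary of a piece is the sum of the spheres of its constraint. The slack sphere is visible only over $\mathbb Z$, where it will absorb even winding numbers.

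### 5.3 Sweeps give maps of small overlap

**Lemma 10.** *Let $W$ be a wall set. Suppose that $d\ge3$, or that $W$ has at most one bounded region.*

1. *Any integers assigned to the bounded regions are the winding numbers of some map $S^{d-1}\to W$.*
2. *Let $P$ be an oriented $d$-sphere with the interiors of finitely many disjoint simplices removed. Every map $\partial P\to W$ extends to a map $P\to\mathbb R^d$ that misses each region around which $\partial P$ has total winding number zero.*

*Proof.* Let $\mathcal U$ be a set of bounded regions. Remove one point from each of them, and call the remaining space $\Omega\subseteq\mathbb R^d$.

The space $\Omega$ deformation retracts onto the union of $W$ and the bounded regions outside $\mathcal U$. In a region of $\mathcal U$, use radial projection. The closure of an unbounded region is a convex polyhedron containing no line. It is therefore homeomorphic to a closed half-space, and deformation retracts onto its boundary.

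Also, $\Omega$ is homotopy equivalent to a wedge of $|\mathcal U|$ spheres of dimension $d-1$. Under either hypothesis, winding numbers give an isomorphism $\pi_{d-1}(\Omega)\cong\mathbb Z^{\mathcal U}$.

For item 1, let $\mathcal U$ consist of all bounded regions. Choose a map to $\Omega$ with the required winding numbers, and retract it.

For item 2, let $\mathcal U$ consist of the bounded regions with total winding number zero. The manifold $P$ is obtained from $\partial P$ by attaching arcs that join its components, and then one $d$-cell whose boundary is homologous to $\partial P$. Extend the map over the arcs inside the connected space $\Omega$. The boundary of the $d$-cell is then null-homotopic in $\Omega$, so the map extends over the cell. Finally, compose with the retraction, which fixes $W$. ∎

**Proposition 11.** *Suppose that the system has a sweep of width $w$, and that $d\ge3$ or the sweep is simple. Then $\operatorname{ov}(\mathsf K)=O(w+1/M)\cdot N$.*

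*Proof.* Map the frame by $\pi$, followed by the affine map of $\Delta$ to $\mathbb R^d$. By Lemma 10, map each occurrence sphere of a variable $v$ into $W_v$, with winding numbers $0$ or $1$ as the sweep prescribes. Every sphere in the cloud of $v$ now maps into $W_v$, and its winding numbers modulo two are the values of $v$.

Consider a constraint, and let $W$ be the union of the wall sets of its variables. For a bounded region $U$ of $W$, let $\omega(U)$ be the total winding number of the spheres of the constraint, oriented as boundary components of the piece. Map the slack sphere into $W$ with winding numbers $-\lfloor\omega(U)/2\rfloor$.

The whole boundary of the piece then has winding number $1$ on the regions where the constraint is violated, and $0$ on all others. By Lemma 10, we can map the piece into the union of $W$ and the violated regions.

Now fix a point $p$. Three kinds of objects can cover it.

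- The piece of an equation covers $p$ only if the equation is charged at $p$. There are at most $2wn$ such pieces.
- The constraint of an expander edge is never violated. Its piece covers $p$ only if $p\in W_v$, where $v$ is the variable of its cloud. These clouds contain at most $2qwn$ occurrence spheres in total. By Lemmas 6 and 9, they contain $O(n/M)$ frame spheres.
- The frame retains only $O(n/M)$ simplices of dimension $d$.

The expanders have bounded degree and each piece has $O(1)$ simplices, so the bound follows. ∎

### 5.4 Lifts force large overlap

**Proposition 12.** *Let $F\colon\mathsf K\to\mathbb R^d$ be linear on a subdivision with $B$ simplices of dimension $d$. There is a set $\mathcal X$ of $O(B^d)$ states such that, if $\mathcal X$ has an $L$-lift, then $\operatorname{ov}(F)=\Omega(N/L)$. In particular, if the set of all states has an $L$-lift, then $\operatorname{ov}(\mathsf K)=\Omega(N/L)$.*

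*Proof.* Put $\kappa=\operatorname{ov}(F)$. Extend $F$ piecewise linearly over the deleted simplices of $\mathsf Y$.

*Intersection numbers.* Take a cube that contains all the images in its interior. Triangulate it so finely that each simplex meets the images of at most $\kappa$ of the $d$-simplices of $\mathsf K$. This is possible by the Lebesgue number lemma. Choose the triangulation in general position with respect to $F$. Coning off the boundary of the cube to a vertex $\infty$ gives a triangulation $\mathsf T$ of $S^d$.

For a $j$-simplex $\tau$ of $\mathsf T$ and a $(d-j)$-simplex $f$ of $\mathsf Y$, let $\varphi(\tau)(f)$ be the parity of $|f\cap F^{-1}(\tau)|$. The usual boundary formula for intersection numbers gives $\delta\varphi=\varphi\partial$; see [6]. The sum of all $d$-simplices of $\mathsf T$ is sent to the constant cochain $1$. Each $\varphi(p)$ is a coboundary, since $\varphi(\infty)=0$ and $\mathsf T$ is connected.

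Every simplex of $\mathsf Y$ of dimension below $d$ lies in a $d$-simplex of $\mathsf K$. Therefore
$$|\varphi(\tau)|=O(\kappa)\quad\text{whenever }\dim\tau\ge1.\tag{1}$$

*States.* Let $p$ be a vertex of $\mathsf T$. Give each frame sphere and each occurrence sphere the parity of its winding number around $p$, taken to be zero if $p=\infty$. For a frame sphere $\partial\sigma$, this bit is $\varphi(p)(\sigma)$. The piece of a violated constraint covers $p$, so at most $\kappa$ constraints are violated.

Let $x^p$ be the state that takes the majority value in each cloud, with ties resolved to zero. By the expansion of the clouds, at most $\kappa$ spheres disagree with their majority. Also, at most $\kappa$ retained simplices of $\mathsf Y$ cover $p$. Hence
$$\operatorname{cost}(x^p)=O(\kappa/n),\qquad |\varphi(p)+\pi^*x^p_\Delta|\le2\kappa.\tag{2}$$

Let $pp'$ be an edge of $\mathsf T$. The bit of a sphere can change from $p$ to $p'$ only if the edge meets the image of that sphere. It then meets the image of a piece containing the sphere. So only $O(\kappa)$ bits change, and
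$$\operatorname{dist}(x^p,x^{p'})=O(\kappa/n).\tag{3}$$

Let $\mathcal X$ be the set of all states $x^p$. The images of the spheres lie in $O(B)$ hyperplanes, so their complement has $O(B^d)$ components. The state is constant on each component. Thus $|\mathcal X|=O(B^d)$.

*Applying the lift.* Let $a$ be an $L$-lift of $\mathcal X$, and put $h(p)=\pi^*a(x^p)$. Define
$$\varphi'(p)=\varphi(p)+\delta h(p),\qquad \varphi'(pp')=\varphi(pp')+h(p)+h(p'),$$
and let $\varphi'=\varphi$ in dimensions at least two. The added terms cancel around each triangle, so $\delta\varphi'=\varphi'\partial$. Each $\varphi'(p)$ is a coboundary, and $\varphi'$ agrees with $\varphi$ on $d$-simplices. Thus $\varphi'$ satisfies the hypotheses of Lemma 2.

By (1), (2), (3), Definition 8 and Lemma 9, we have $|\varphi'(\tau)|=O(L\kappa)$ for every simplex $\tau$, now including the vertices. Lemma 2 gives $L\kappa=\Omega(n)$. ∎

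## 6 NP-hardness in dimension at least two

Our first application attaches to each $d$-face of $\Delta$ a gadget whose minimum cut is hard to estimate.

**Lemma 13.** *From an instance of Nearest Codeword with gap $1\le\gamma\le m$, one can construct in polynomial time a system of bounded arity with a distinguished variable $x$ such that:*

1. *if some $u\in\mathcal A$ has $|u|\le R$, then some state with $x=1$ has cost at most $1/\gamma$;*
2. *if every $u\in\mathcal A$ has $|u|\ge\gamma R$, then every state with $x=1$ has cost $\Omega(1)$.*

*Proof.* Let $2^e$ be the largest power of two not exceeding $\gamma R$. Take a sample space of polynomial size of sets $T\subseteq[m]$ that contain the elements pairwise independently, each with probability $2^{-e}$. Let $g(u)$ be the concatenation, over all $T$, of $\operatorname{Enc}(u\cdot\mathbf 1_T)$, where the product is coordinatewise. The map $g$ is linear.

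If $|u|\le R$, a union bound gives $\|g(u)\|\le2/\gamma$. If $|u|\ge\gamma R$, then the size of $T\cap\operatorname{supp}u$ has mean $\mu\ge1$ and second moment at most $\mu+\mu^2$. The intersection is therefore nonempty with probability at least $1/2$, and $\|g(u)\|\ge\beta/2$.

Let $\mathcal C$ be the span of the words $(g(u),\mathbf 1)$ with $u\in\mathcal A$, where the two halves have equal length. The second half of a codeword is constant. If it is $\mathbf 1$, then the first half lies in $g(\mathcal A)$.

Apply Theorem 3 to $\mathcal C$ with $\eta=\beta/8$. Call the variables of the first half $z$, and identify all variables of the second half with $x$. Join this system with the list of equations $z_i=0$.

Item 1 is immediate. For item 2, suppose that $x=1$ and that the cost is below $\rho/2$. The nearby codeword must have second half $\mathbf 1$. Hence $\|z\|\ge\beta/2-\beta/4$, and the cost is at least $\beta/8$. ∎

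**Theorem 14.** *For every $d\ge2$ there are constants $c,\alpha>0$ and $D$ such that it is NP-hard to distinguish $\operatorname{ov}(\mathsf K)\ge cN$ from $\operatorname{ov}(\mathsf K)\le N^{1-\alpha}$ among pure $d$-complexes of degree at most $D$.*

*Proof.* Take $M=\Theta(\gamma)$. Form a system over $\Delta$ from one copy of the system of Lemma 13 for each $d$-face $\sigma$, with $x_\sigma$ as its distinguished variable. Let $\mathsf K$ be the resulting complex.

In the first case of Lemma 13, give all variables in the copy for $\sigma$ the wall set of $x_\sigma$. Use the cheap state inside $[\sigma]$ and the zero state outside. This sweep is simple, and its width is $O(1/\gamma)$ by Lemma 6. Proposition 11 gives $\operatorname{ov}(\mathsf K)=O(N/\gamma)$.

In the second case, every state satisfies $\|x_\Delta\|=O(\operatorname{cost}(x))$. So $a=0$ is an $O(1)$-lift, and Proposition 12 gives $\operatorname{ov}(\mathsf K)=\Omega(N)$.

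Now take $\gamma=m^{1/4}$ in Theorem 5. Since $N$ is polynomial in $m$, the result follows. ∎

Using only the constant gaps of [1], the same proof shows that Gap Overlap is NP-hard for these $c$ and $D$ and every $0<\varepsilon<c$.

## 7 PSPACE-hardness in dimension at least three

### 7.1 Testing short sums

If each value of a function has small cost in a linear system, then so does any short sum of values. We show that short sums can be made essentially the only cheap vectors.

Consider a circuit of fan-in two with wires $X_1,\dots,X_l$. The set $S\subseteq\mathbb Z_2^l$ of consistent wire values is the common zero set of polynomials of degree at most two, one for each gate. Let $\mathcal P_j$ be the space of functions $\mathbb Z_2^l\to\mathbb Z_2$ of degree at most $j$.

A linear functional $\Lambda$ on $\mathcal P_{2j}$ is *admissible* if $\Lambda(Qh)=0$ for every gate polynomial $Q$ and every $h\in\mathcal P_{2j-2}$. Evaluation at a point of $S$ is admissible. Let $\operatorname{rk}_j\Lambda$ be the rank of the bilinear form $(f,f')\mapsto\Lambda(ff')$ on $\mathcal P_j$.

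**Lemma 15.** *If $\Lambda$ is admissible on $\mathcal P_{2j}$ and $\operatorname{rk}_j\Lambda<j$, then the restriction of $\Lambda$ to $\mathcal P_1$ is a sum of at most $\operatorname{rk}_j\Lambda$ evaluations at points of $S$.*

*Proof.* We use induction on the rank. If it is zero, then $\Lambda$ vanishes on $\mathcal P_1$. Otherwise $j\ge2$.

For $b\in\mathbb Z_2$, define $\Lambda_{i,b}(h)=\Lambda(\mathbf 1[X_i=b]\,h)$. These functionals are admissible on $\mathcal P_{2j-2}$. Pull back the form of $\Lambda$ along the map
$$\mathcal P_{j-1}\oplus\mathcal P_{j-1}\to\mathcal P_j,\qquad (f_0,f_1)\mapsto\mathbf 1[X_i=0]f_0+\mathbf 1[X_i=1]f_1 .$$
The result is the orthogonal sum of the forms of $\Lambda_{i,0}$ and $\Lambda_{i,1}$. Therefore
$$\operatorname{rk}_{j-1}\Lambda_{i,0}+\operatorname{rk}_{j-1}\Lambda_{i,1}\le\operatorname{rk}_j\Lambda .$$
If both terms are positive for some $i$, apply the induction hypothesis to both, and use $\Lambda=\Lambda_{i,0}+\Lambda_{i,1}$ on $\mathcal P_1$.

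Otherwise, for every $i$ there is a bit $u_i$ such that $\Lambda((X_i+u_i)h)=0$ for all $h\in\mathcal P_1$. Each $f\in\mathcal P_2$ can be written as $f(u)+\sum_i(X_i+u_i)h_i$ with $h_i\in\mathcal P_1$. Hence $\Lambda(f)=f(u)\Lambda(1)$ on $\mathcal P_2$. If $\Lambda(1)=0$, take the empty sum. If $\Lambda(1)=1$, then $Q(u)=\Lambda(Q)=0$ for every gate polynomial, so $u\in S$. ∎

In the next proposition it is essential that $q$ and $\rho$ do not depend on $k$.

**Proposition 16.** *For every $\eta>0$ there are constants $q$ and $\rho>0$ with the following property. For each fixed $k\ge2$, given a circuit computing a function $g$ with values in $\mathbb Z_2^m$, one can construct in polynomial time a system of arity $q$, in variables $z\in\mathbb Z_2^m$ and $y$, such that:*

1. *for every value $z$ of $g$ there is a $y$ with $\operatorname{cost}(z,y)\le1/k$;*
2. *if $\operatorname{cost}(z,y)<\rho$, then $z$ is $\eta$-close to a sum of at most $k$ values of $g$.*

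*Proof.* We may assume that $\eta\le1/10$. Put $j=k+1$ and $J=\lceil4j/\beta\rceil$. A generator matrix of $\operatorname{Enc}$ gives a list of polynomial length in $\mathcal P_j$ such that every proper subspace misses at least a $\beta$ fraction of the list.

Draw $f_1,\dots,f_{2J}$ independently from this list. Draw a set $T\subseteq\mathbb Z_2^{2J}$ that contains each element independently with probability $1/k$. Define
$$h=\mathbf 1[(f_1,\dots,f_{2J})\in T]\in\mathcal P_{2Jj}.$$
Since $k$ is fixed, $h$ is uniformly distributed over a list $\mathcal H$ of polynomial length. At every point $u$ we have $\Pr[h(u)=1]=1/k$.

We claim that every linear functional $\Lambda$ on $\mathcal P_{2Jj}$ satisfies
$$\operatorname{rk}_j\Lambda\ge j\quad\Longrightarrow\quad\Pr[\Lambda(h)=1]>1/5.\tag{4}$$

Consider the span of the $f_i$ modulo the radical of the form on $\mathcal P_j$. While its dimension is below $j$, each draw increases it with probability at least $\beta$. By Markov's inequality, with probability at least $3/4$ the first $J$ draws contain $j$ elements that are independent modulo the radical. Pairing with these elements is a surjection $\mathcal P_j\to\mathbb Z_2^j$. By the same argument, the images of the last $J$ draws span $\mathbb Z_2^j$ with probability at least $3/4$. So with probability at least $1/2$, the matrix $(\Lambda(f_if_{i'}))_{i,i'}$ has rank at least $j$.

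For $b\in\mathbb Z_2^{2J}$, put $\mu(b)=\Lambda(\mathbf 1[(f_1,\dots,f_{2J})=b])$. The matrix above equals $\sum_b\mu(b)\,bb^{\mathsf T}$. When its rank is at least $j$, the support of $\mu$ has more than $k$ elements. In that case $\Lambda(h)=\sum_{b\in T}\mu(b)$ equals $1$ with probability at least $(1-(1-2/k)^k)/2>2/5$. This proves (4).

For each admissible $\Lambda$ on $\mathcal P_{2Jj}$, form a word with two parts. The first lists the values of $\Lambda$ on the $m$ output wires, and the second lists its values on $\mathcal H$. Repeat the parts to equal length. These words form a subspace, and a basis can be computed in polynomial time.

Apply Theorem 3 to this subspace with proximity $\eta/2$, obtaining constants $q$ and $\rho_0$. Use variables $z$ for the first part and $z'$ for the second, with the same variable for all repetitions of a coordinate. Join this system with the equations $z'_h=0$, for $h\in\mathcal H$. Put $\rho=\min(\rho_0/2,1/20)$.

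For item 1, take $\Lambda$ to be evaluation at the appropriate point of $S$.

For item 2, we obtain an admissible $\Lambda$ whose two parts are $\eta$-close to $z$ and $z'$. Also $\|z'\|<1/10$, so $\Pr[\Lambda(h)=1]<1/5$. By (4), $\operatorname{rk}_j\Lambda\le k$. By Lemma 15, the first part is a sum of at most $k$ values of $g$. ∎

### 7.2 Description of the reduction

Let $(G,s,t)$ be an instance of Succinct Connectivity. Fix a power of two $k>d$, put $M=k$, and let $\eta=\beta/(d+3)$. Let $\rho$ be the constant that Proposition 16 gives for this $\eta$.

**Encoding vertices.** For a vertex $u$ of $G$, list the values at $u$ of all monomials of degree at most $(d+3)k$. Let $\nu(u)$ be the image of this list under $\operatorname{Enc}$, and let $m$ be the length of $\nu(u)$. For a set $U$ of vertices, put $\nu(U)=\sum_{u\in U}\nu(u)$. We add sets by symmetric difference.

If $U$ is nonempty, some polynomial of degree less than $|U|$ is nonzero at exactly one of its points. Since $(d+2)\eta<\beta$, it follows that
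$$|U|\le(d+3)k\ \text{ and }\ \|\nu(U)\|\le(d+2)\eta\quad\Longrightarrow\quad U=\emptyset.\tag{5}$$

**Tests.** The *vertex test* is the system of Proposition 16 for the function $\nu$. The *edge test* is the system for the function that sends $(u,v)$ to $\nu(u)+\nu(v)$ if $uv$ is an edge of $G$, and to $0$ otherwise.

**Variables.** In addition to the variables $x_\sigma$, there is a *block* $b_{f,i}\in\mathbb Z_2^m$ for each $f\in\Delta^{(d-1)}$ and $i\in[k]$. Each copy of a test has its own auxiliary variables.

**Equations.** We join the following three lists.

- For each $\sigma\in\Delta^{(d)}$ and $i\in[k]$, the *face test* $(\sigma,i)$. It consists of the $m$ coordinates of the equation
$$\sum_{f\prec\sigma}b_{f,i}=x_\sigma\,\nu(\{s,t\}).$$
- For each $f\in\Delta^{(d-1)}$ and $i\in[k]$, a vertex test with $z=b_{f,i}$.
- For each $f\in\Delta^{(d-1)}$ and $i,j\in[k]$, an edge test with $z=b_{f,i}+b_{f,j}$.

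This is a system over $\Delta$ whose arity depends only on $d$. For fixed $k$, it is constructed in polynomial time. Let $\mathsf K(G)$ be the complex that Section 5.2 builds from it.

### 7.3 Correctness of the reduction

Given a path from $s$ to $t$, we follow it as the height decreases. The $k$ copies advance one at a time.

**Lemma 17.** *If $G$ contains a path from $s$ to $t$, then the system has a sweep of width $O(1/k)$.*

*Proof.* Let $s=u_0,u_1,\dots,u_\ell=t$ be the path. Choose heights $\theta_{e,i}\in(0,1)$, for $e\in[\ell]$ and $i\in[k]$, that decrease strictly in the lexicographic order of $(e,i)$.

For a point $p$, let $v_i(p)=u_e$, where $e$ counts the heights $\theta_{1,i},\dots,\theta_{\ell,i}$ that lie above $p$. The counts for different $i$ differ by at most one. So $v_i(p)$ and $v_j(p)$ are always equal or adjacent.

For a $(d-1)$-face $f$, let $\operatorname{up}_f(p)$ indicate that the upward vertical ray from $p$ meets $[f]$. Let $\operatorname{line}_f(p)$ indicate that the vertical line through $p$ meets $[f]$. Define
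$$b_{f,i}(p)=\operatorname{up}_f(p)\bigl(\nu(s)+\nu(t)\bigr)+\operatorname{line}_f(p)\bigl(\nu(s)+\nu(v_i(p))\bigr).$$

The wall set of this block consists of the plane of $f$, the planes of the facets of $f$, and the horizontal hyperplanes at heights $\theta_{1,i},\dots,\theta_{\ell,i}$. Their normals span $\mathbb R^d$, and the block is constant on each region.

The block vanishes outside the vertical prism through $[f]$. Above height $1$ it vanishes because $\operatorname{up}_f=0$ and $v_i=s$. Below height $0$ it vanishes because $\operatorname{up}_f=\operatorname{line}_f$ and $v_i=t$. So it is zero on all unbounded regions.

Off the walls, counting intersections with the boundary of $[\sigma]$ modulo two gives
$$\sum_{f\prec\sigma}\operatorname{up}_f(p)=\mathbf 1[p\in[\sigma]],\qquad\sum_{f\prec\sigma}\operatorname{line}_f(p)=0.$$
Hence the face tests hold exactly.

Each $b_{f,i}(p)$ is $0$, $\nu(s)+\nu(v_i(p))$ or $\nu(t)+\nu(v_i(p))$. Each sum $b_{f,i}(p)+b_{f,j}(p)$ is $0$ or the encoding $\nu(u)+\nu(v)$ of an edge. By Proposition 16 and subadditivity, every vertex test and edge test has auxiliary values of cost at most $2/k$. Choose these values as a function of the input $z$, with zero values for $z=0$. Give the auxiliary variables the union of the wall sets of the blocks in their test.

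Finally, fix $p$. At most one index $i$ has a horizontal wall through $p$. Together with Lemma 6, this shows that only an $O(1/k)$ fraction of the tests of each kind have a wall through $p$. In every other test, at most a $2/k$ fraction of the equations are charged. ∎

Conversely, a set of vertices that separates $t$ from $s$ gives a lift. It only has to separate them with respect to the edges that the states use.

**Lemma 18.** *For every set $\mathcal X$ of states there is a set $E'$ of at most $k^{d+3}|\mathcal X|$ edges of $G$ with the following property. If $E'$ contains no path from $s$ to $t$, then $\mathcal X$ has an $L$-lift, where $L$ depends only on $d$.*

*Proof.* Fix $x\in\mathcal X$. A vertex test or edge test *passes* if its cost is less than $\rho$. A face test *passes* if its cost is at most $\eta$. By Markov's inequality, only an $O(\operatorname{cost}(x))$ fraction of the tests of each kind fail.

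If the vertex test $(f,i)$ passes, choose a set $U_{f,i}$ of at most $k$ vertices such that $b_{f,i}$ is $\eta$-close to $\nu(U_{f,i})$. Otherwise put $U_{f,i}=\emptyset$. If the edge test $(f,i,j)$ passes, choose a set $A_{f,i,j}$ of at most $k$ edges such that $b_{f,i}+b_{f,j}$ is $\eta$-close to $\nu(\partial A_{f,i,j})$.

Let $E'$ be the union of the sets $A_{f,i,j}$ over all $x\in\mathcal X$. There are at most $k^{d+2}$ edge tests, which gives the bound on $|E'|$.

Suppose that $E'$ contains no path from $s$ to $t$. Let $R$ be the set of vertices that $E'$ connects to $t$, so that $t\in R$ and $s\notin R$. Define
$$\lambda_{f,i}(x)=|U_{f,i}\cap R|\bmod2.$$
We apply (5) three times.

1. Suppose that the face test $(\sigma,i)$ passes, together with the vertex tests $(f,i)$ for all $f\prec\sigma$. The set $\sum_{f\prec\sigma}U_{f,i}+x_\sigma\{s,t\}$ has at most $(d+1)k+2$ elements, and its encoding has relative weight at most $(d+2)\eta$. So it is empty, and $\sum_{f\prec\sigma}\lambda_{f,i}(x)=x_\sigma$.

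2. Suppose that the edge test $(f,i,j)$ and the vertex tests $(f,i)$ and $(f,j)$ pass. The set $U_{f,i}+U_{f,j}+\partial A_{f,i,j}$ has at most $4k$ elements, and its encoding has relative weight at most $3\eta$. So it is empty. No edge of $E'$ leaves $R$, and therefore $\lambda_{f,i}(x)=\lambda_{f,j}(x)$.

3. Suppose that the vertex test $(f,i)$ passes in both $x$ and $x'$, and that the two values of $b_{f,i}$ are $\eta$-close. Then the two sets $U_{f,i}$ have $3\eta$-close encodings and are equal. So $\lambda_{f,i}(x)=\lambda_{f,i}(x')$.

Let $a(x)(f)$ be a majority value of $\lambda_{f,i}(x)$ over $i\in[k]$. By item 2,
$$\Pr_{f,i}[a(x)(f)\ne\lambda_{f,i}(x)]\le\Pr_{f,i,j}[\lambda_{f,i}(x)\ne\lambda_{f,j}(x)]=O(\operatorname{cost}(x)).\tag{6}$$

A random facet of a random $d$-face of $\Delta$ is uniformly distributed. So item 1 and (6) give
$$\|\delta a(x)+x_\Delta\|=O(\operatorname{cost}(x)).$$

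The face tests make up a third of the equations and use all block coordinates equally often. Hence the average relative distance between corresponding blocks of $x$ and $x'$ is at most $3\operatorname{dist}(x,x')$. Only an $O(\operatorname{dist}(x,x'))$ fraction of these pairs of blocks fail to be $\eta$-close. Item 3 and (6) now give
$$\|a(x)+a(x')\|=O\bigl(\operatorname{cost}(x)+\operatorname{cost}(x')+\operatorname{dist}(x,x')\bigr).$$

The constants involve only $d$, $\eta$ and $\rho$, and none of these depends on $k$. ∎

We can now prove the main theorem.

**Theorem 19.** *For every $d\ge3$ there are constants $c>0$ and $D$ such that Gap Overlap is PSPACE-hard for every $0<\varepsilon<c$, under deterministic polynomial-time many-one reductions.*

*Proof.* The complex $\mathsf K(G)$ is pure, and its degree is bounded in terms of $d$.

If $G$ has no path from $s$ to $t$, apply Lemma 18 to the set of all states. Proposition 12 then gives $\operatorname{ov}(\mathsf K(G))\ge cN$, where $c>0$ depends only on $d$.

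If $G$ has such a path, Lemma 17 and Proposition 11 give $\operatorname{ov}(\mathsf K(G))=O(N/k)$. Choose the constant $k$ so large that this is at most $\varepsilon N$. The theorem follows from Lemma 4. ∎

### 7.4 Consequences

Let $c$ and $D$ be the constants from the preceding proof. The first consequence is immediate.

**Corollary 20.** *Let $d\ge3$ and $0<\varepsilon<c$. Consider a property of pure $d$-complexes of degree at most $D$ that holds whenever $\operatorname{ov}(\mathsf K)\ge cN$ and fails whenever $\operatorname{ov}(\mathsf K)\le\varepsilon N$. If this property lies in the polynomial hierarchy, then the hierarchy equals PSPACE.*

For example, fix $C$. Consider the property of containing a pure subcomplex with at least $N/C$ top simplices that satisfies items 1 and 2 of Theorem 1. This property lies in the polynomial hierarchy, and it implies linear overlap by Gromov's theorem. Unless the hierarchy equals PSPACE, there is no $C$ for which it is necessary for $\operatorname{ov}(\mathsf K)\ge cN$.

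The second consequence needs no complexity assumption.

**Theorem 21.** *For every $d\ge3$ and $\varepsilon>0$ there are $\alpha>0$ and arbitrarily large pure $d$-complexes $\mathsf K$ of degree at most $D$ such that:*

1. *$\operatorname{ov}(\mathsf K)\le\varepsilon N$;*
2. *every map $\mathsf K\to\mathbb R^d$ that is linear on a subdivision with at most $2^{N^\alpha}$ top simplices has overlap at least $cN$.*

*Proof.* Let $G$ be the path on the integers $0,1,\dots,2^r-1$, written in binary, and let $s$ and $t$ be its ends. Choose $k$ as in Theorem 19 and put $\mathsf K=\mathsf K(G)$. Then item 1 holds. The size $N$ tends to infinity with $r$ and is polynomial in $r$.

Let $F$ be linear on a subdivision with $B$ top simplices. Take $\mathcal X$ from Proposition 12 and $E'$ from Lemma 18. Then $|E'|=O(k^{d+3}B^d)$.

If $\alpha$ is small enough, $r$ is large and $B\le2^{N^\alpha}$, then $|E'|<2^r-1$. So $E'$ omits an edge of the path and does not connect $s$ to $t$. Hence $\mathcal X$ has an $L$-lift, and $\operatorname{ov}(F)\ge cN$. ∎

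## 8 Conclusion and Discussion

Distinguishing linear from sublinear overlap in bounded degree is easy for graphs. We have shown that it is NP-hard in dimension two and PSPACE-hard in every higher dimension.

We do not obtain PSPACE-hardness for $d=2$. The only step that fails is Lemma 10: a plane with several punctures has a nonabelian fundamental group, so winding numbers no longer decide whether a map extends. It would be interesting to know whether Gap Overlap lies in NP in dimension two.

We also prove no matching upper bound for $d\ge3$, and we do not know whether Gap Overlap lies in PSPACE when $\varepsilon$ is small compared with $c$. Finally, Proposition 16 runs in polynomial time only for fixed $k$, and it remains open whether PSPACE-hardness holds with a polynomial gap.
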